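# Looking for vertex number one without hubs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the uniform attachment graph, each new vertex is joined to $m$ uniformly random earlier vertices. This graph has no hubs, and the degree of a vertex is a poor guide to its age. We show that vertex 1 can nevertheless be found by local search, and we determine the cost: for every fixed $m\ge1$, $(\log n)^{5/2+o(1)}$ adjacency-list queries are necessary and sufficient. We also give a polylogarithmic search for trees grown by any nondecreasing attachment function that is $O(k^\alpha)$ with $\alpha<1$. To our knowledge, polylogarithmic search was previously known only for linear preferential attachment.

## 1 Introduction

The uniform attachment graph $G_n$ is the simplest model of a growing network. Fix $m\ge1$ and begin with the single vertex 1. For $v=2,\dots,n$, vertex $v$ makes $m$ independent uniform choices from $[v-1]$ and is joined to each of them. These are the *parents* of $v$, and $v$ is their *child*. Parallel edges are kept, and neighbors are counted with multiplicity. For $m=1$ this is the random recursive tree. Making the choices proportional to degree gives the preferential attachment graph instead.

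We ask how quickly vertex 1 can be found by starting at a random vertex and following edges. For preferential attachment, Bollobás and Riordan [5] asked whether short paths can be found from local information. Borgs, Brautbar, Chayes, Khanna and Lucier [6] showed that repeatedly opening the visible vertex of largest degree reaches vertex 1 in $O(\log^4n)$ steps. Frieze and Pegden [12] reduced this to $O(\omega\log n)$, for large $m$ and any $\omega\to\infty$. They asked about more general models such as that of Cooper and Frieze [9], which allows uniform choices. Both algorithms depend on hubs: the degree of a vertex typically determines its label up to a constant factor.

In $G_n$ this fails badly. Put $t=\log n$ and call $a(v)=\log(n/v)$ the *age* of $v$. The degree of $v$ is about $ma(v)$, with fluctuations of order $\sqrt{a(v)}$. An old vertex therefore has about $\sqrt t$ children that look as old as its parents, and vertex 1 does not have maximum degree [10].

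The known root-finding methods for $G_n$ examine the whole graph. See [1, 2, 8] for $m=1$ and Briend, Calvillo and Lugosi [7] for $m\ge2$. The closest result to a local search without hubs is due to Banerjee and Huang [3]. For trees with attachment function $k^\alpha$, $0<\alpha<1/2$, they place the root in a ball of size $\exp(O((\log n)^{(1-2\alpha)/(1-\alpha)}\log\log n))$ around the vertex of maximum degree. They propose exploratory algorithms for general attachment functions as a further problem.

We use the adjacency-list model. Labels are replaced by random names, and every adjacency list is in uniformly random order. The algorithm knows $n$ and $m$, and is given a uniformly random start vertex and its degree. A *query* specifies a vertex already seen and a position in its list, and returns the name and degree of that entry. As in [6, 12], vertex 1 is recognized when it is seen.

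Our algorithm sharpens the information in the degrees by peeling. Given thresholds $r_0,r_1,\dots$, let $B_0$ be the set of all vertices and
$$B_{j+1}=\{v\in B_j:\ |N(v)\cap B_j|\ge r_j\}.\tag{1}$$
With suitable thresholds, each round roughly takes the square root of the uncertainty in age. For each integer $\theta$ we obtain in this way a coarse approximation $C_\theta$ and a fine approximation $F_\theta$ to the set of vertices of age at least $\theta$. Membership is tested by sampling (Section 2.4).

In stage $\theta$, the *shortlist* of $v$ is $N(v)\cap C_\theta$, in adjacency order except that members of $F_{\theta-3\sigma}$ come first. A walk that follows shortlist entries number $i_1,\dots,i_k$ has *weight* $\prod_s(i_s+1)^2$. A walk with no steps has weight 1. The parameters are listed in the table below.

**Algorithm PC (Peel and Climb):**

- **Step 1.** Stage 0 outputs the walk consisting of the start vertex. For $\theta=1,2,\dots,\lceil t\rceil+\sigma$, carry out stage $\theta$, which consists of Steps 2–4.
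- **Step 2.** Let $S$ be the set of vertices on the walks output by the last $R$ stages. Take the walks starting in $S$ in order of increasing weight. *Visit* the last vertex $v$ of each, by performing Steps 3 and 4.
- **Step 3.** If $\theta\ge t-R$, make a *sweep* from $v$. This is a breadth-first search to depth $\lceil4\kappa^{20}\rceil$ in which the successors of $u$ are $N(u)\cap C_{\theta^*}$. A set of successors is abandoned if computing it takes more than $t^2$ queries, or if it has more than $R$ entries.
- **Step 4.** If $v\in F_\theta$, output the walk and end the stage. Otherwise compute the shortlist of $v$.

Our main result is that this algorithm is essentially optimal.

**Theorem 1.1.** *Fix $m\ge1$.*

*(a) W.h.p. Algorithm PC finds vertex 1 of $G_n$ within $(\log n)^{5/2}\exp\big((\log\log\log n)^{20}\big)$ queries.*

*(b) Any algorithm making at most $(\log n)^{5/2}/(\log\log n)^{24}$ queries finds vertex 1 with probability $o(1)$.*

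Informally, the exponent arises as follows. It takes $\sqrt t$ queries to find a neighbor whose age is within $\sqrt t$ of the current one, and its degree measures age with variance $t$. So measuring age to within $O(1)$ costs $t^{3/2}$ queries, and there are $t$ units of age to climb.

The steps allowed in [6, 12] see the degrees of all neighbors of a vertex at once. Since $G_n$ has maximum degree $O(\log n)$ w.h.p., such a step can be simulated by $O(\log n)$ queries. By (b), a search along edges of $G_n$ needs $(\log n)^{3/2-o(1)}$ of these steps, so the bound of [12] does not extend to uniform attachment.

Peeling also works for the attachment rules between uniform and linear.

**Theorem 1.2.** *Let $f:\{0,1,\dots\}\to(0,\infty)$ be nondecreasing, with $f(k)=O(k^\alpha)$ for some $0\le\alpha<1$. Grow a tree on $[n]$ in which each new vertex chooses its parent with probability proportional to $f(\text{number of children})$. There is an algorithm, depending on $f$, that w.h.p. finds vertex 1 within $(\log n)^{O(1)}$ queries.*

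The first set $B_1$ is the high-degree subgraph used by Devroye, Lugosi and Maitra [11] to remove noise, and a different global peeling appears in [1]. The plan of climbing to the old vertices and then finishing by a separate search is from [12]. The search in Theorem 1.2 is the best-first search of [6], with degrees replaced by a better score.

### Outline of the paper

Section 2 replaces $G_n$ by a Poisson tree and shows that peeling is accurate and cheap. Section 3 proves Theorem 1.1(a). Section 4 proves Theorem 1.1(b), by showing that a path which climbs is hard to tell from the many paths which descend. Section 5 proves Theorem 1.2.

| | Definition | Role |
|---|---|---|
| $t,\ L,\ \kappa$ | $\log n,\ \log t,\ \log L$ | Basic scales |
| $K$ | $3\lceil\kappa\rceil$ | Number of rounds of peeling |
| $\sigma$ | $\lceil\kappa^6\rceil$ | Accuracy of $F_\theta$ |
| $R$ | $\lceil L^{14}\rceil$ | Bound on the length of a shortlist |
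| $Z$ | $e^{\kappa^{19}}$ | Bound on the average number of visits per stage |
| $\theta^*$ | $\lfloor t-L^5\rfloor$ | Threshold used in sweeps |

**Notation:** We write $c$ for a positive constant that may change from line to line. Constants may depend on $m$ or $f$, and $n$ is always large. An exponential random variable has mean one.

## 2 Preliminaries

### 2.1 A different model of the graph

We define a rooted tree $\mathcal T$ whose vertices have real ages. It is the uniform analogue of the Pólya-point tree of [4]. The root has an exponential age. A vertex of age $a$ has

- *new children*, whose ages form a Poisson process of rate $m$ on $[0,a]$;
- *new parents*, whose ages exceed $a$ by independent exponentials.

The root, and every vertex that arises as a new parent, is called *rising* and has $m$ new parents. A vertex that arises as a new child has $m-1$. Every vertex except the root has one further neighbor, its *inward* neighbor. An *outward* path is one that moves away from the root. Adjacency lists are in random order, and a vertex of age $a$ has label $\lceil ne^{-a}\rceil$. Given the age of a vertex and whether it is rising, its outward subtree is independent of the rest of $\mathcal T$.

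To *expose* a vertex is to *reveal* its adjacency list, with labels.

**Lemma 2.1.** *Let $n_0\to\infty$. Consider a procedure that reveals the start vertex and then adaptively exposes revealed vertices one at a time. Suppose it stops, at the latest, when the set $U$ of revealed labels first meets $[n_0]$ or satisfies $|U\cap[x]|>x^{1/10}$ for some $x$. Then its runs on $G_n$ and $\mathcal T$ can be coupled to agree with probability $1-O(n_0^{-4/5})$. The same holds if it starts at a fixed vertex $v$ and the root has age $a(v)$.*

The proof is routine and is given in the appendix.

### 2.2 Inequalities

If $X$ is Poisson, or a sum of independent indicators, with mean $\mu$, then Chernoff's bounds give
$$\Pr(X\ge\mu+x)\le e^{-x^2/(2\mu+x)},\qquad \Pr(X\le\mu-x)\le e^{-x^2/(2\mu)}.\tag{2}$$
If $X$ is a sum of independent exponentials with coefficients in $[0,1]$, and has mean $\mu$, then Bernstein's inequality gives
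$$\Pr(|X-\mu|\ge x)\le2e^{-c\min(x,\,x^2/\mu)}.\tag{3}$$

### 2.3 Properties of the peeled sets

Let $\theta$ be an integer with $\sigma\le\theta\le2t$. Put $\rho_0=m\theta$ and
$$\rho_{j+1}=\begin{cases}\lceil L^3\sqrt{\rho_j}\,\rceil&\text{if }\rho_j\ge100L^6,\\ \lceil\kappa^2\sqrt{\rho_j}\,\rceil&\text{if }100\kappa^4\le\rho_j<100L^6,\\ \rho_j&\text{otherwise.}\end{cases}$$
Let $J$ be the number of steps of the first kind. Set $r_j=\rho_j$ for $j\ge1$, and $r_0=m\theta-(r_1+\dots+r_{K-1})$. Put $\tau_j=(r_0+\dots+r_{j-1})/m$, so that $\tau_0=0$ and $\tau_K=\theta$. Using these thresholds in (1), define
$$C_\theta=B_J,\qquad F_\theta=B_K.$$

Steps of the first two kinds divide $\rho_j$ by at least 9. There are at most $\log_2L+O(1)$ steps of the first kind and $O(\log\kappa)$ of the second. The following facts follow directly.

- We have $r_0\ge r_1\ge\dots\ge r_K\ge10\kappa^4$, and $r_j<100\kappa^4$ for $j\ge2\lceil\kappa\rceil$.
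- Always $r_{j+1}\ge\kappa^2\sqrt{r_j}$. For $j<J$ we have $r_{j+1}\ge\max(L^3\sqrt{r_j},10L^6)$.
- For $1\le j\le J$ we have $r_j\le4L^6(2mt)^{2^{-j}}$ and $\theta-\tau_j\le2r_j$.
- We have $r_J<100L^6$ and $\tau_J-r_J\ge\theta-L^7$.

We compare $B_j$ with sets that depend only on descendants. Let $\mathrm{ch}(v)$ denote the children of $v$ in $G_n$, or its new children in $\mathcal T$. Define $A_j^-$ by (1) with $N(v)$ replaced by $\mathrm{ch}(v)$. Define $A_j^+$ in the same way, but with $r_j$ replaced by $r_j-2K$. A vertex has at most $m+1\le 2K$ neighbors outside $\mathrm{ch}(v)$, so by induction
$$A_j^-\subseteq B_j\subseteq A_j^+.\tag{4}$$
For integers $\theta<\sigma$ we put $J=0$ and let all these sets contain every vertex.

**Lemma 2.2.** *Let $\theta\le 2t$ and let $v$ be a vertex of $\mathcal T$ of given age $a$. Each of (P1)–(P3) fails with probability at most $e^{-cL^6}$. Property (P4) fails with probability at most $e^{-L^4}$, and (P5) with probability at most $e^{-c\kappa^4}$.*

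- **(P1)** *If $j<J$ and $y=\tau_{j+1}-a\ge r_{j+1}$, then $|\mathrm{ch}(v)\cap A_j^+|+2K\le r_j-\min(y,r_j)/3$.*
- **(P2)** *If $a\ge\theta-L^5$, then $v\in A_J^-$.*
- **(P3)** *If $a\ge\theta+L^7$, then $v\in A_K^-$.*
- **(P4)** *If $a\le\theta-\sigma$, then $v\notin A_K^+$.*
- **(P5)** *If $a\ge\theta+\sigma$, then $v\in A_K^-$.*

*Proof.* The case $\theta<\sigma$ is trivial. Fix a sign, drop it from the notation, and write $r_j'$ for the corresponding threshold $r_j$ or $r_j-2K$.

Let $p_j(s)$ be the probability that a vertex of age $s$ lies in $A_j$. The number of its new children in $A_j$ is Poisson with mean $\mu_j(s)=m\int_0^sp_j$. This number is at least $r'_j$ with probability $\pi_j(s)=\Pr(\Gamma_j\le\mu_j(s))$, where $\Gamma_j$ is a sum of $r_j'$ independent exponentials. Hence
$$\pi_j(s)-\sum_{i<j}(1-\pi_i(s))\le p_{j+1}(s)\le\min_{i\le j}\pi_i(s).\tag{5}$$

Put $b_j=\tau_j+r_j/(4m)$ and $e_j=(2K+1)j$, and note that $e_K\le r_K/100$. We prove by induction on $j\le K$ that
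$$|\mu_j(s)-m(s-\tau_j)|\le e_j\qquad\text{for }s\ge b_j.\tag{6}$$
For $j=0$ we have $\mu_0(s)=ms$. Assume (6) for all indices $i\le j$, where $j<K$.

If $s\le b_i$, then $\mu_i(s)\le r_i/3$, so $\pi_i(s)\le e^{-cr_i}$. Splitting $[0,b_j]$ at the points $b_i$ gives
$$\int_0^{b_j}p_{j+1}\le r_0e^{-cr_0}+\sum_{i=1}^j2r_{i-1}e^{-cr_i}=o(1).\tag{7}$$
If $s\ge b_{i+1}$, then $\mu_i(s)\ge r_i+r_{i+1}/5+m(s-b_{i+1})$. So (3) gives
$$1-\pi_i(s)\le2e^{-cr_{i+1}^2/r_i},\qquad\int_{b_{i+1}}^\infty(1-\pi_i)=O\big(r_ie^{-cr_{i+1}^2/r_i}\big)\le e^{-c\kappa^4}.\tag{8}$$
By (5), (7) and (8), for $s\ge b_{j+1}$,
$$\mu_{j+1}(s)=m(s-b_j)-m\int_{b_j}^\infty(1-\pi_j)+o(1).$$
By (6), the subtracted term differs by at most $e_j$ from $\mathbf E(\Gamma_j-r_j/4)_+=r'_j-r_j/4+o(1)$. Therefore $|\mu_{j+1}(s)-m(s-\tau_{j+1})|\le e_j+2K+o(1)$, which completes the induction.

For (P1), equation (6) and the monotonicity of $\mu_j$ give $\mu_j(a)\le r_j-\frac23\min(y,r_j)+e_j$. Now use (2), together with $r_{j+1}^2/r_j\ge L^6$.

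Properties (P2) and (P5) follow from (5) and (8), because $b_J\le\theta-L^5$ when $J\ge1$, and $b_K\le\theta+\sigma$. For (P3), treat the rounds $i<J$ as in (P2). For $i\ge J$ we have $\mu_i(a)\ge L^7/2$ and $r_i<100L^6$, so (2) applies.

For (P4), let $j_0=2\lceil\kappa\rceil$ and $M_j=\mu_j(\theta-\sigma)$. Since $\theta-\sigma\le\tau_{j_0}$, equation (7) gives $M_{j_0+1}\le1/e$. Suppose that $j>j_0$ and $M_j\le1/e$. For $s\le\theta-\sigma$ we have $p_{j+1}(s)\le M_j^{r'_j}\le M_j^{9\kappa^4}$. For $0\le s\le\theta-L^7$ we have $J\geq1$ and $s\le\tau_J-r_J$, so (P1) gives $p_{j+1}(s)\le e^{-cL^6}$. Integrating,
$$M_{j+1}\le2mte^{-cL^6}+mL^7M_j^{9\kappa^4}\le\max\big(e^{-L^5},M_j^{100}\big).$$
As $100^{\kappa-2}\ge L^4$, we obtain $p_K(a)\le M_{K-1}\le e^{-L^4}$. ∎

### 2.4 Testing membership

Membership in $B_1$ is read off from the degree. For $j\ge1$, the test of $u$ for $B_{j+1}$ begins by testing $u$ for $B_j$. If $u$ passes, it makes rounds with rates $q=2^{-i}$, for $i=\lceil\log_2r_j\rceil,\dots,1,0$.

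In each round, every entry of the list of $u$ is sampled independently with probability $q$, and the sampled entries are tested for $B_j$. If $q<1$, the test rejects as soon as a round has fewer than $qr_j-2L\sqrt{qr_j}$ successes. In the round $q=1$, it accepts if and only if there are at least $r_j$ successes. The only possible errors are false rejections.

Call $u$ *$\theta$-tame* if $a(u)\le\theta+L^8$, it has at most $L^5$ neighbors with age in each interval $[i,i+1)$, $i\in\mathbb Z$, and
$$|N(u)\cap B_j|\le r_j-\min(y,r_j)/3\quad\text{whenever }j<J\text{ and }y=\tau_{j+1}-a(u)\ge r_{j+1}.\tag{9}$$
Note that (P1) implies (9).

**Lemma 2.3.** *Suppose that every vertex within distance $K$ of $v$ is $\theta$-tame. Then $|N(v)\cap C_\theta|\le R$. Testing $v$ and all its neighbors for $C_\theta$ and $F_\theta$ takes $t^{3/2}e^{O(\kappa^2)}$ queries in expectation, and errs with probability at most $e^{-L^2}$.*

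*Proof.* Let $u$ be within distance $K-1$ of $v$. Its degree is at most $3tL^5$. By (9), its neighbors in $B_j$ have age greater than $\tau_j-r_j$, for $1\le j\le J$. So its neighbors in $B_J$ have ages in $[\theta-L^7,\theta+L^8]$, and this is also true if $J=0$. There are thus at most $R$ of them.

The tests make at most $t^{2K+2}$ rounds in all. By (2), a round whose subtests are correct rejects wrongly with probability at most $e^{-2L^2}$. This gives the error bound.

Let $W_j$ be the largest expected cost of reading the list of $u$ and testing every entry for $B_j$, over $u$ within distance $K-j$ of $v$. Then $W_1\le3tL^5$. Let $\phi_j(w)\le2$ be the expected sum of the rates used in the rounds that test $w\in B_j$ for $B_{j+1}$. Each round uses fresh randomness, so a round of rate $q$ costs at most $qW_j$ in expectation. Hence
$$W_{j+1}\le W_j\Big(1+\max_u\sum_{w\in N(u)\cap B_j}\phi_j(w)\Big).$$
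For $j\ge J$ the sum is at most $2R$.

Now let $1\le j<J$, and put $y=\tau_{j+1}-a(w)$. Then $-2r_{j+1}-L^8\le y\le2r_j$. The number of $w$ with $y<r_{j+1}$ is at most $L^5(3r_{j+1}+L^8+2)\le L^{O(1)}\sqrt{r_j}$.

For the remaining $w$, (9) gives $|N(w)\cap B_j|\le r_j-y/6$. Put $q^*=(100L)^2r_j/y^2$. To survive a round with $q^*\le q<1$, the number of successes must exceed its mean by $14L\sqrt{qr_j}$, a quantity that is at most $qr_j$. By (2), this has probability at most $e^{-L^2}$. Since $q^*\ge1/r_j$, it follows that $\phi_j(w)=O(q^*)$. These $w$ therefore contribute
$$O\Big(L^7\sum_{y\ge r_{j+1}}r_j/y^2\Big)\le L^{O(1)}\sqrt{r_j}.$$
Altogether,
$$W_K\le t\,L^{O(K)}\prod_{1\le j<J}\sqrt{r_j}\le t^{\,1+1/4+1/8+\cdots}L^{O(K)}=t^{3/2}e^{O(\kappa^2)}.$$
Testing $v$ itself costs at most $2\sum_{j<K}W_j$ in expectation. ∎

## 3 Analysis of the main loop

We first run Algorithm PC on $\mathcal T$, with exact tests and without sweeps. When a vertex is visited, we expose all vertices reached from it by outward paths of length at most $K$. The visited vertices form a subtree containing the root. So every vertex within distance $K$ of a visited vertex has been exposed, and this determines the outcome and the cost of the tests.

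Call a vertex *sound* if (P5) holds for it for every integer $\theta\le2t$. Use (P3) for $\theta\le a-L^7$, and (P5) for the remaining $O(L^7)$ values. This shows that a vertex of any given age is unsound with probability at most $e^{-c\kappa^4}$.

Call $v$ *regular* if it has the following properties.

1. Properties (P1)–(P4) hold for every integer $\theta\le2t$.
2. It has at most $L^5/2$ new children with age in each interval $[i,i+1)$, and its new parents are at most $L^2$ older than it.
3. If $m\ge2$ and $v$ is rising, then some path of at most $10\sigma$ steps, each to a new parent, leads from $v$ to a sound vertex of age at least $a(v)+3\sigma$.

For property 3, start from each of the at least $2^\sigma$ ancestors in generation $\sigma$, and follow first parents for $9\sigma$ more steps. Given the ages of these ancestors, the attempts succeed independently, each with probability at least $1/2$. So property 3 fails with probability at most $2^{-2^\sigma}$. Altogether, a vertex of given age at most $3t$ is irregular with probability at most $e^{-L^2/2}$.

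### 3.1 Analyzing one stage

**Lemma 3.1.** *W.h.p. every stage ends, and the following hold.*

*(a) At most $t^{3K}$ vertices are revealed, and all are regular. Those revealed by the end of stage $\theta$ have age at most $\theta+2L^7$.*

*(b) The walk output by stage $\theta$ ends at a vertex of age greater than $\theta-\sigma$.*

*(c) There are at most $tZ$ visits in all, and at most $Z$ in the stages $\theta\ge t-R$.*

*Proof.* Regularity depends only on the outward subtree, which is still unconditioned when a vertex is first revealed. So w.h.p. each of the first $t^{3K}$ revealed vertices is regular or has age above $3t$. Also, w.h.p. the root has age at most $L$. Assume both events, and argue by induction on the visits. A visit reveals at most $t^{2K}$ vertices, so the bound in (c) keeps us within the first $t^{3K}$.

In stage $\theta$, a walk is extended only from a vertex outside $F_\theta$. By (P3), such a vertex has age less than $\theta+L^7$. The next vertex is either a new neighbor or has already been visited. So visited vertices have age at most $\theta+L^7+L^2$, and revealed vertices have age at most $\theta+2L^7$. In particular Lemma 2.3 applies, for both $\theta$ and $\theta-3\sigma$, and shortlists have length at most $R$. Part (b) follows from (P4).

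Let $w$ be the oldest vertex on the walks output before stage $\theta$. By (b), $a(w)\ge\theta-2\sigma$. By (a), $w$ was output within the last $3L^7\le R$ stages, so $w\in S$. The output walks form a connected set containing the root. Hence $w$ is the root or is older than its inward neighbor, and so $w$ is rising.

Follow a chain of new parents from $w$. All its vertices have age at least $\theta-2\sigma$. So by (P2), each appears in the shortlist of its predecessor whenever that shortlist is computed. A sound vertex of age at least $a(w)+3\sigma$ lies in $F_\theta$. We use this to find a bound $\omega_\theta$ on the weights examined in stage $\theta$.

**Case 1: $m\ge2$.** By property 3 we can take $\omega_\theta=(R+1)^{20\sigma}=e^{O(\kappa^7)}$.

**Case 2: $m=1$.** The rising vertices form a single path $w_0,w_1,\dots$, whose ages are a Poisson process of rate one. Call $w_i$ *good* if it is sound and has at most $10\sigma$ new children of age at least $a(w_i)-5\sigma$. Given the ages along the path, the $w_i$ are bad independently, each with probability at most $\varepsilon=e^{-c\kappa^4}$.

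Suppose that $w_i$ and $w_{i+1}$ are good, that $a(w_i)\ge\theta-2\sigma$, and that $w_i\notin F_\theta$. Soundness gives $a(w_i)<\theta+\sigma$ and $w_{i+1}\in F_{\theta-3\sigma}$. By (P4), all neighbors of $w_i$ in $F_{\theta-3\sigma}$ have age greater than $\theta-4\sigma>a(w_i)-5\sigma$. So $w_{i+1}$ is among the first $10\sigma+2$ entries of the shortlist.

Consider the segment from $w_i$ to the first good vertex of age at least $a(w_i)+3\sigma$. Let $V_i$ be the product of a factor $(13\sigma)^2$ for each vertex of the segment, and a further factor $(R+1)^4$ for each bad one. If $w=w_i$, the stage ends at weight at most $V_i$.

The number of vertices of the segment with age below $a(w_i)+3\sigma$ is one more than a Poisson variable of mean $3\sigma$. They are followed by a run of bad vertices and one good vertex. Since $(13\sigma)^2(R+1)^4\varepsilon=o(1)$,
$$\mathbf E\big(V_i\mid a(w_i)\big)\le O(\sigma^4)\exp\big(3\sigma\cdot2(13\sigma)^2\big)=e^{O(\kappa^{18})}.$$
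Take $\omega_\theta$ to be the sum of $V_i$ over all $i$ with $a(w_i)\in[\theta-2\sigma,\theta+2L^7]$. Then $\mathbf E\,\omega_\theta\le e^{O(\kappa^{18})}$.

In both cases $\omega_\theta$ is defined without reference to the run of the algorithm. By Markov's inequality, w.h.p.
$$\sum_\theta\omega_\theta\le t\sqrt Z,\qquad\sum_{\theta\ge t-R}\omega_\theta\le\sqrt Z.$$
Each step multiplies the weight by at least 4, so output walks have at most $2L$ vertices and $|S|\le2RL$. The reciprocal weights of all walks from one vertex sum to at most $\sum_{k\ge0}(\pi^2/6-1)^k<3$. So stage $\theta$ makes at most $3|S|\omega_\theta$ visits, and (c) follows. ∎

### 3.2 Exiting the main loop with success

The coupling breaks down among the oldest vertices, where $G_n$ may have short cycles. The sweeps deal with these vertices. Put $n_0=\exp(\kappa^{20})$ and $n_1=\exp(L^4)$.

**Lemma 3.2.** *W.h.p., in $G_n$, we have $[n_1]\subseteq C_{\theta^*}$, and every vertex within distance $K$ of $[n_1]$ is $\theta^*$-tame.*

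*Proof.* All sets below refer to $\theta^*$. Put $z=\lfloor e^{L^5}\rfloor$. For a fixed $u\ge z$, expose the descendants of $u$ to depth $K$. Apply Lemma 2.1 with $e^{L^5/2}$ as its parameter $n_0$. Except with probability $e^{-cL^5}$, at most $t^{3K}$ vertices are revealed and none has a label this small. Hence (P1) and (P2) hold for $u$ in $G_n$, except with probability $e^{-cL^5}$. For $u<z$, property (P1) is vacuous.

Let $v\le n_1$. Interchange $v$ and $z$ in all choices made by vertices greater than $z$. This preserves the law of $G_n$, and it does not change which vertices greater than $z$ lie in $A_j^-$. If $z\in A_J^-$ before the interchange, then $v\in A_J^-$ after it. So $\Pr(v\notin A_J^-)\le e^{-cL^5}$, and a union bound proves the first assertion.

Call $u$ *spoiled* if (P1) fails for it, or if it has more than $L^5/2$ children with age in some interval $[i,i+1)$. Each fixed $u$ is spoiled with probability at most $e^{-cL^5}$.

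Consider a potential path of length at most $K$ from $[n_1]$ to $u$, specified by its vertices and the choices that create its edges. Conditioning on its presence amounts to overwriting these choices. After overwriting, each vertex has at most $m+K\le2K$ neighbors other than its original children. So the new sets $B_j$ lie inside the original sets $A_j^+$. If $u$ was not spoiled, it is tame in the new graph.

The expected number of these paths is at most $n_1(2mt)^{K+1}$. Multiplying by $e^{-cL^5}$ gives $o(1)$. ∎

*Proof of Theorem 1.1(a).* Stop the run on $\mathcal T$ when a vertex $z$ with label at most $n_0$ is first revealed. By Lemma 3.1(b), this happens w.h.p. by the last stage.

We check that the other stopping condition of Lemma 2.1 does not occur earlier. For $x\ge e^{L^2}$, this follows from Lemma 3.1(a). A revealed vertex with label at most $e^{L^2}$ is reached from a visited vertex by an outward path of length at most $K+1$. By regularity, all ages on this path lie in $[t-L^3,t]$. The visit therefore took place in a stage $\theta\ge t-R$. The number of such revealed vertices is thus at most $ZL^{9(K+2)}\le n_0^{1/10}$.

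So w.h.p. the runs on $\mathcal T$ and $G_n$ agree until $z$ is revealed. Let $v$ be the vertex being visited at that moment. The path from $v$ to $z$ lies in $[n_1]$, and the stage satisfies $\theta\ge t-R$. Hence a sweep is made from $v$ before any other test in this visit.

The first choices of the vertices in $[n_0]$ form a random recursive tree, whose height is w.h.p. $(e+o(1))\log n_0$ [15]. So there is a path from $v$ to vertex 1 inside $[n_1]$, of length at most $K+1+3\kappa^{20}$. Apply Lemmas 3.2 and 2.3 and Markov's inequality to each vertex on this path. Its successors are computed correctly, and are not abandoned, with probability $1-t^{-1/2+o(1)}$. The sweep therefore finds vertex 1 w.h.p.

Up to this point there are at most $tZ$ visits. By Lemma 2.3, w.h.p. no test in the main loop errs, and their expected total cost is $t^{5/2}Ze^{O(\kappa^2)}=o(t^{5/2}e^{\kappa^{20}})$. The sweeps cost at most $ZR^{4\kappa^{20}+2}t^2=t^{2+o(1)}$. Markov's inequality completes the proof. ∎

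**Remark 3.3.** Suppose that vertex 1 cannot be recognized. Stop after $Z$ sweeps, or when the query bound is reached, and return the vertices reached by the sweeps. This set has size $e^{O(\kappa^{21})}=(\log n)^{o(1)}$ and w.h.p. contains vertex 1.

## 4 The lower bound

In this section put
$$h=\lceil L\rceil,\qquad k=h^2+h,\qquad H=kL^2,\qquad Q=t^{3/2}/L^{19}.$$
We fix the random bits of the algorithm and work in $\mathcal T$. We tell the algorithm the position of the inward neighbor in each list. Names then carry no information.

### 4.1 Changing the ages along a path

Let $d\le k$, let $\mathbf a=(a_0,\dots,a_{d-1})$, and let $\mathbf p\in\{0,\dots,m\}^d$. We define a random tree with a marked path $u_0,\dots,u_d$. For $i<d$, the new neighbors of $u_i$ are, in random order, the vertex $u_{i+1}$, $p_i$ new parents, and a Poisson process of new children. The parents and children, with their outward subtrees, are generated as for a vertex of age $a_i$ in $\mathcal T$. They form *branch $i$*.

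Write $P_{\mathbf a,\mathbf p}$ for the law of this tree. An algorithm starts at $u_0$ and makes at most $Q$ queries, without seeing the marks. Let $\mathcal F$ be the event that some query returns $u_d$.

**Lemma 4.1.** *There is a constant $C$ with the following property. If the entries of $\mathbf a$ and $\mathbf a'$ lie in $[t/4,t]$, and $|a_i-a_i'|\le L^8$ for all $i$, then*
$$P_{\mathbf a,\mathbf p}(\mathcal F)\le C\,P_{\mathbf a',\mathbf p}(\mathcal F)+e^{-L^3}.$$

*Proof.* Call the two laws $P$ and $P'$. Put $\gamma=L^3$ and $\eta=L^8/\sqrt t$. Define
$$\psi_i(s)=s+(a_i'-a_i)\min\Big\{1,\ \frac{(s-a_i+\sqrt t)_+}{\sqrt t}\Big\}.$$
Then $\psi_i(a_i)=a_i'$, the slope of $\psi_i$ is within $\eta$ of 1, and $\psi_i(s)=s$ for $s\le a_i-\sqrt t$. The *coordinate* of a vertex in branch $i$, or of $u_i$, is its age under $P$ and $\psi_i^{-1}(\text{age})$ under $P'$.

Consider an observer who follows the algorithm but is told more. At the outset, the observer learns the degrees of $u_0,\dots,u_{d-1}$ and the list positions of the marked path. For each query into a branch, the observer learns whether the answer is a parent or a child, then its coordinate, and then its degree. The event $\mathcal F$ is determined by these observations.

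Call a vertex *old* if its coordinate is at least $t/8$, and put $M=100mQ/t$. Stop early if more than $M$ new parents of old vertices have been found. Also stop early if a vertex found in branch $i$ has coordinate above $a_i+\sqrt t$.

Under $P$, an early stop has probability at most $e^{-t^{1/3}}$, for the following reasons. Except with probability $e^{-ct}$, every old vertex seen has at least $t/10$ new children. While fewer than $t/20$ of its entries have been queried, the next query finds a parent with probability at most $20m/t$. At most $20Q/t$ vertices receive $t/20$ or more queries. So by (2), the first rule is triggered with probability at most $e^{-cQ/t}$. The second rule requires either a step of size at least $t/8$ from a vertex that is not old, or that at most $M+1$ exponentials sum to more than $\sqrt t$. This has probability at most $e^{-c\sqrt t}$.

Let $\mathcal L$ be the likelihood ratio $dP/dP'$ of the stopped observations. We bound $\mathbf E'\mathcal L^\gamma$ one observation at a time, using two facts. First, let $\mu,\mu'\ge t/5$ with $|\mu-\mu'|\le mL^8$. For Poisson laws with these means, the $\gamma$th moment of the likelihood ratio is
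$$\exp\big(\mu'[(\mu/\mu')^\gamma-1-\gamma(\mu/\mu'-1)]\big)=1+O(\gamma^2\eta^2).\tag{10}$$
Second, any likelihood ratio $\zeta$ has $\mathbf E'\zeta=1$, so Taylor's theorem gives
$$\mathbf E'\zeta^\gamma\le1+\gamma^2\,\mathbf E'\big[(\zeta-1)^2\max(1,\zeta)^\gamma\big].\tag{11}$$

By (10), the initial observations contribute a factor $\exp(O(k\gamma^2\eta^2))$. Whether the next entry is a parent or a child has the same conditional law under $P$ and $P'$. Condition on this as well. Let the queried vertex have coordinate $s$, let the answer have coordinate $y$, and write $\psi=\psi_i$. The two laws for the degree of the answer agree unless $y>a_i-\sqrt t$, and in that case (10) applies.

**The answer is a child.** The ratio for its coordinate is $\zeta=\psi(s)/(s\psi'(y))$. If $s\le a_i-\sqrt t$, then $\zeta=1$. Otherwise $\zeta=1+O(\eta/\sqrt t)$ for $y<a_i-\sqrt t$, and $\zeta=1+O(\eta)$ for larger $y$. Since $s\le a_i+\sqrt t$, the larger values have probability $O(t^{-1/2})$. By (10) and (11), the query contributes a factor $1+O(\gamma^2\eta^2t^{-1/2})$.

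**The answer is a parent.** Now $\zeta=e^{(\psi(y)-y)-(\psi(s)-s)}/\psi'(y)$, so $|\log\zeta|\le2\eta(1+y-s)$. Under $P'$, the difference $y-s$ is at most twice an exponential. So the query contributes a factor $1+O(\gamma^2\eta^2)$. If the queried vertex is not old, the laws agree unless $y-s>t/20$, and the factor is at most $1+e^{-ct}$.

Dividing the $\gamma$th power of the running likelihood ratio by the product of these factors gives a $P'$-supermartingale. The stopping rule bounds that product deterministically. Hence, for some constant $C_1$,
$$\mathbf E'\mathcal L^\gamma\le\exp\Big(O\big(\gamma^2\eta^2(k+M+Qt^{-1/2})\big)\Big)\le e^{C_1\gamma}.$$
With $C=e^{C_1+2}$ we get $P(\mathcal L>C)\le C^{1-\gamma}\mathbf E'\mathcal L^\gamma\le Ce^{-2\gamma}$. Finally,
$$P(\mathcal F)\le P(\text{early stop})+P(\mathcal L>C)+CP'(\mathcal F).\qquad∎$$

### 4.2 Climbing is slow

A step of an outward path is *up* if it goes to a new parent, and *down* otherwise. Call an outward path *slow* if every step changes the age by at most $H$, and either

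- **(A)** it consists of $h$ up steps; or
- **(B)** it has at most $k$ steps, exactly $h$ of which are down.

**Lemma 4.2.** *Let $v$ have a given age in $[t/3,2t/3]$, and be rising or not. An algorithm making at most $Q$ queries in the outward subtree of $v$ reaches the end of a slow path from $v$ with probability at most $t^{-10}$.*

*Proof.* Fix a pattern of up and down steps. It determines the numbers $\mathbf p$ of new parents that lie off the path. Let $\nu$ be the intensity measure of the age sequences of paths from $v$ with this pattern. It is a product over the steps. A down step of size $x$ has intensity $m\,dx$, as long as the age stays positive. An up step has intensity $pe^{-x}dx$, where $p$ is the number of new parents available.

Apply the Mecke formula [13] at each down step. For any set $\mathcal A$ of age sequences, the expected number of paths with this pattern, with ages in $\mathcal A$ and with last vertex seen, is
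$$I(\mathcal A)=\int_{\mathcal A}P_{\mathbf a,\mathbf p}(\mathcal F)\,d\nu(\mathbf a).$$
Let $\mathcal A$ be the set of sequences whose steps have size at most $H$.

Take a pattern of type (B). Let $\mathcal A'$ allow down steps of size at most $LH$, and up steps of size at most $H$. Then $\nu(\mathcal A')=L^h\nu(\mathcal A)$. Since $2kLH\le L^8$, Lemma 4.1 applies to every pair in $\mathcal A\times\mathcal A'$. Averaging over such pairs,
$$I(\mathcal A)\le CL^{-h}I(\mathcal A')+e^{-L^3}\nu(\mathcal A).\tag{12}$$
Each query returns the end of at most one path from $v$. So the sum of $I(\mathcal A')$ over all patterns is at most $Q$. The sum of $\nu(\mathcal A)$ is at most $(2mH)^{k+1}=e^{O(L^2\kappa)}$. As $L^h\ge t^\kappa$, the total contribution of type (B) is $o(t^{-10})$.

For type (A), we may assume that $v$ has a new parent. Run the same algorithm on the tree in which $v$ has one new parent fewer. In that tree, let $\mathcal A'$ describe the paths of $h$ down steps, each of size at most $LH$.

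These paths have the same vector $\mathbf p$ as the ascending paths in the original tree. This is clear at $v$, and at each internal vertex both have $m-1$ new parents off the path. The measure of $\mathcal A'$ is $(mLH)^h$, while $\nu(\mathcal A)\le m^h$. So (12) holds again, with $I(\mathcal A')\le Q$ computed in the modified tree. ∎

*Proof of Theorem 1.1(b).* Let the algorithm make at most $t^{5/2}/L^{24}$ queries in $\mathcal T$. W.h.p. the root has age below $t/3$, and no seen vertex has a new parent more than $L^2$ older than itself.

Apply Lemma 4.2 to each vertex as it is first seen, conditionally on everything outside its outward subtree. We find that w.h.p. no slow path starting at a vertex $v$ of age in $[t/3,2t/3]$ is traversed within $Q$ queries of the discovery of $v$.

Suppose that a vertex of age at least $2t/3$ is seen. Take the first one, and consider the path to it from the root, after its last vertex of age below $t/3$. This part gains at least $t/3-L^2$ in age. Cut it into blocks of $k$ steps and a shorter remainder. Each piece gains at most $H$, so at least $t/(4H)$ full blocks have positive gain.

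In such a block the total descent is at most the total ascent, so every step has size at most $H$. The block has either $h$ down steps or $h$ consecutive up steps. It therefore contains a slow path, and traversing it takes more than $Q$ queries. The blocks are traversed in order, so the total exceeds $Qt/(4H)>t^{5/2}/L^{24}$. This is a contradiction.

Thus w.h.p. no vertex of age at least $2t/3$ is seen. Exposing every seen vertex then reveals, w.h.p., at most $t^5$ vertices, all with labels above $n^{1/4}$. Lemma 2.1 with $n_0=n^{1/4}$ transfers the conclusion to $G_n$. ∎

## 5 Sublinear attachment trees

We now prove Theorem 1.2. The symbols $K,\sigma,\tau_j,r_j$ are redefined for this section. Normalize $f(0)=1$ and put $\beta=1/(1-\alpha)$.

We use the standard branching process embedding [16]. Each individual independently has its $i$th child at age $s_i=\sum_{k<i}E_k/f(k)$, where the $E_k$ are independent exponentials. The tree is observed when the population $\Pi(x)$ reaches $n$. From now on, age means time since birth.

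The sum $\sum_i\mathbf Ee^{-\lambda s_i}$ is finite for every $\lambda>0$, and decreases continuously from $\infty$ to 0. Let $\lambda$ be the value where it equals 1. Then $\mathbf E\Pi(x)=O(e^{\lambda x})$, and $e^{-\lambda x}\Pi(x)$ converges in probability to an almost surely positive limit [14, 16]. So w.h.p. the tree is observed before time $T=(t+L)/\lambda$.

The height is w.h.p. $O(t)$. Indeed, if the sum above is at most $1/e$ at $\lambda'$, then the expected size of generation $k$ at time $T$ is at most $e^{\lambda'T-k}$.

Let $\Phi(i)=\mathbf Es_i$. Let $\xi$ be its piecewise linear inverse, extended by zero to negative arguments. Then $\xi$ is convex, has slope at least 1 on $[0,\infty)$, and satisfies $\xi(x)=O((1+x)^\beta)$. By (3), there is an integer $\Delta=O(t^\beta)$ with $\Delta\ge\xi(5T)$ and $\Pr(s_\Delta\le3T)\le n^{-2}$. So w.h.p. all degrees are at most $\Delta$.

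Put $\ell=\lceil10(\beta+1)L\rceil$ and $\delta=e^{-\ell}$, and let $A$ be a large constant.

### 5.1 Estimating ages

Let $\theta$ be an integer with $400A^2\ell\le\theta\le T$. Put $\sigma_0=\theta/4$ and $\sigma_{j+1}=A\sqrt{\ell\sigma_j}$. Stop at the first $K$ with $\sigma_K<100A^2\ell$. Then $K=O(\kappa)$, and $\sigma_{j+1}\le\sigma_j/10$ for $j<K$. Put $\tau_j=\theta-3(\sigma_j+\dots+\sigma_{K-1})$, so that $0\le\tau_0\le\sigma_0$.

Test 0 accepts every vertex. Test $j$ considers $i=0,\dots,j-1$ in turn, and finds the number $X_i$ of children that pass test $i$. It rejects if $X_i<r_i$, and it accepts at once if $X_i\ge\xi(20\sigma_i)$. If neither ever happens, it accepts.

Acceptance is preserved as the tree grows. Let $Y_j$ be the age at which an individual first passes test $j$. Let $\bar Y_j$ be the point of $[\tau_j-\sigma_j,\tau_j+\sigma_j]$ nearest to $Y_j$. The thresholds are defined recursively by
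$$g_j(x)=\mathbf E\,\xi(x-\bar Y_j),\qquad r_j=g_j(\tau_{j+1})\in[2\sigma_j,\xi(4\sigma_j)].$$

Test 1 needs only the degree. For $i\ge2$, test $i$ need only be applied to the fewer than $\xi(20\sigma_{i-1})$ children that passed test $i-1$. So test $K$ costs at most $\Delta\prod_{1\le i<K}(1+\xi(20\sigma_i))\le t^{2\beta+o(1)}$ queries.

**Lemma 5.1.** *For $j\le K$ we have $\Pr(|Y_j-\tau_j|>\sigma_j)\le5j\delta$.*

*Proof.* We use induction, starting from $Y_0=0$. Write $X_j(x)$ for the value of $X_j$ at age $x$. We show that, except with probability $5\delta$,
$$X_j(\tau_{j+1}-\sigma_{j+1})<r_j\le X_j(\tau_{j+1}+\sigma_{j+1}),\qquad X_j(\tau_j+10\sigma_j)<\xi(20\sigma_j).\tag{13}$$
Suppose that (13) holds for all indices up to $j$. Then test $j+1$ accepts at age $\tau_{j+1}+\sigma_{j+1}$. It rejects at age $\tau_{j+1}-\sigma_{j+1}$, because $\theta\le\tau_i+10\sigma_i$ rules out an early acceptance. So (13) suffices.

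Put $h=\sigma_{j+1}/2$, and let $Y^{(i)}$ be the value of $Y_j$ for the $i$th child. Each of the following events fails with probability at most $\delta$.

- We have $s_\Delta>3T$.
- At most one $i\le\Delta$ has $Y^{(i)}\ne\bar Y^{(i)}$. This follows from the induction hypothesis, since $(5K\Delta\delta)^2\le\delta$.
- We have $|s_i-\Phi(i)|\le h$ whenever $\Phi(i)\le20\sigma_j$. This follows from (3), since $A$ is large.

Let $N(x)=|\{i:\Phi(i)+\bar Y^{(i)}\le x\}|$. On these three events,
$$N(x-h)-1\le X_j(x)\le N(x+h)+1\qquad\text{for }x\le\tau_j+10\sigma_j.$$
This gives the last inequality of (13), since $N(\tau_j+10\sigma_j+h)\le\xi(12\sigma_j)$.

Now $N(x)$ is a sum of independent indicators, with mean within 1 of $g_j(x)$. The function $g_j$ is convex and vanishes at $\tau_j-\sigma_j=\tau_{j+1}-4\sigma_j$. So, with $\varepsilon=h/(4\sigma_j)$,
$$g_j(\tau_{j+1}-h)\le(1-\varepsilon)r_j,\qquad g_j(\tau_{j+1}+h)\ge(1+\varepsilon)r_j.$$
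Since $\varepsilon^2r_j\ge A^2\ell/32$, two applications of (2) give the other inequalities of (13). ∎

### 5.2 The search

Suppose that $v$ has been reached along an edge. Treat its other neighbors as its children, and orient the tree away from $v$ beyond them. Let $\hat a(v)$ be the largest $\theta$ for which at least $\ell$ of these neighbors pass test $K$, or 0 if there is none. Computing $\hat a(v)$ takes $t^{O(1)}$ queries.

To *open* a vertex, read its list and compute $\hat a$ for its new neighbors. The algorithm opens the start vertex. It then repeatedly opens the unopened neighbor of an opened vertex with the largest value of $\hat a$.

Put $\sigma=600A^2\ell$. Call an individual *deceptive* if, for some $\theta$, at least $\ell$ of its first $\Delta$ children have $Y_K<\theta-\sigma_K$. By Lemma 5.1, this has probability at most $T(5K\Delta\delta)^\ell\le e^{-\ell^2/2}$. If $v$ is reached from its parent and is not deceptive, then $\hat a(v)\le a(v)+\sigma$.

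For $0\le i\le\Delta$, call $u$ *$i$-faulty* if one of the following occurs when the subtree of its $i$th child is disregarded. For $i=0$, nothing is disregarded.

1. Either $s_{\ell+1}>5\ell$, or one of its first $\ell+1$ children has $Y_K>\theta+\sigma_K$ for some $\theta$.
2. More than $e^{2\lambda\sigma}/\delta$ of its descendants are born within time $2\sigma$ of it.
3. Some deceptive individual is among the first $\Delta$ children of $u$, or of one of these descendants.

By Lemma 5.1 and first moment bounds, $u$ is $i$-faulty with probability at most $t^2\delta$. If $u$ is reached from its $i$th child and is not $i$-faulty, then $\hat a(u)\ge a(u)-\sigma$.

Let $b(u)$ be the birth time of $u$. Given $b(u)$ and the event that $u$ is $i$-faulty, the subtree of its $i$th child has expected size $O(e^{\lambda(T-b(u))})$ at time $T$. Also $\mathbf E\sum_{b(u)\le T}e^{-\lambda b(u)}=O(T)$. Consider the individuals born by time $T$ that are 0-faulty, or that lie in the $i$th subtree of an $i$-faulty ancestor. Their expected number is therefore
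$$O(\Delta t^2\delta\,Te^{\lambda T})=o(n).$$
So w.h.p. the start vertex is not among them.

Let $w_0,w_1,\dots$ be the path from the start vertex to vertex 1. We claim that every opened vertex $u$ in a side branch of $w_j$ was born within time $2\sigma$ of $w_j$. By induction, its parent is $w_j$ or has this property, so $u$ is not deceptive. When $u$ was opened, some $w_i$ with $i>j$ was also available. Therefore
$$a(u)\ge\hat a(u)-\sigma\ge\hat a(w_i)-\sigma\ge a(w_i)-2\sigma\ge a(w_j)-2\sigma,$$
which proves the claim. Hence $O(te^{2\lambda\sigma}/\delta)=t^{O(1)}$ vertices are opened before vertex 1 is seen. This proves Theorem 1.2. ∎

## 6 Concluding remarks

Fast local search for the first vertex does not require hubs, and under uniform attachment its cost is $(\log n)^{5/2+o(1)}$. Several questions remain.

- Is the query complexity for $G_n$ exactly $\Theta(\log^{5/2}n)$?
- Does Theorem 1.2 hold for $m\ge2$? For attachment function $(k+1)^\alpha$, what is the best exponent? We have not tried to optimize it.
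- What is the best exponent for $G_n$ when one step shows the degrees of all neighbors? Theorem 1.1 places it between $3/2$ and $5/2$.

Finally, running Algorithm PC from two random vertices finds a path between them in $(\log n)^{5/2+o(1)}$ queries. So the local routing asked for in [5] is also possible under uniform attachment.

## Appendix: Proof of Lemma 2.1

Give a vertex of $\mathcal T$ of age $a$ the position $ne^{-a}$. The root then has a uniform position in $(0,n]$. A vertex at position $y$ has new parents uniform on $(0,y)$. Its new children form a Poisson process of intensity $m\,dx/x$ on $(y,n]$.

Suppose that the two runs agree so far, with all revealed labels distinct. Let $X\subseteq U$ be the set of exposed vertices. In $G_n$ the unrevealed choices are independent, and those of $u$ are uniform on $[u-1]\setminus X$. Suppose that $v$ is exposed next. It has the same number of unrevealed choices in $G_n$ as it has new parents in $\mathcal T$.

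The labels of these parents can be coupled to agree, to be distinct and to avoid $U$, with error $O(|U\cap[v]|/v)=O(v^{-9/10})$.

For $u>v$ with $u\notin U$, the number of choices of $u$ equal to $v$ is binomial, with parameters $m$ and $1/(u-1-|X\cap[u-1]|)$. The number of new children with label $u$ is Poisson with mean $m\log(u/(u-1))$. These can be coupled to agree and to be at most 1, with error $O(u^{-19/10})$.

For $u\ge v$ with $u\in U$, a new child with label $u$ appears in either model with probability $O(1/u)$. Summing over $u$, and using $|U\cap[x]|\le x^{1/10}$, the children also give a total error $O(v^{-9/10})$.

We order the two lists identically. Finally, summing over the exposed vertices, all of which exceed $n_0$, gives
$$\sum_vO(v^{-9/10})=O(n_0^{-4/5}).\qquad∎$$
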